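# The Harish-Chandra Isomorphism for Quantum Symmetric Pair Coideal Subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B\subset U$ be the quantum symmetric pair attached to an involution $\theta$ of a simple Lie algebra, with $q$ generic. We establish the Harish-Chandra isomorphism for $B$ in all types: the central character of the simple module of highest weight $\mu$ is the twisted conjugacy class of $\theta q^{-2(\mu+\rho_K)}$. A Weyl formula for quantum dimensions and a linkage principle follow. We also prove the quantum version of Knop's theorem: the center of the centralizer $U^B$ is $Z(U)\otimes Z(B)$.

## Introduction

Harish-Chandra's isomorphism describes the center of an enveloping algebra together with the scalars by which it acts on highest weight modules. Its counterpart for quantized enveloping algebras has been available since about 1990. The coideal subalgebras of quantum symmetric pairs, also called ıquantum groups, are harder. In general they have no triangular decomposition, and their Cartan subalgebras are not generated by group-like elements. In this paper we obtain the Harish-Chandra isomorphism for these algebras without using either structure.

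Let $G$ be a simply connected simple group with Lie algebra $\mathfrak g$, let $\theta$ be an involution, and let $K=G^\theta$ have Lie algebra $\mathfrak k$. Write $U$ for the simply connected quantized enveloping algebra and $B\subset U$ for the standard quantum analog of $U(\mathfrak k)$. Kolb and Letzter proved that $Z(B)$ is a polynomial ring [KL], and Kolb found a basis which multiplies like twisted characters of $G$ [K2]. These results determine the ring, but not its action on modules.

To our knowledge, that action has been computed only for particular pairs. Gavrilik and Iorgov treated $(\mathfrak{sl}_n,\mathfrak{so}_n)$ [GI]. Recently Stroppel and Wang constructed an injective Harish-Chandra homomorphism for $(\mathfrak{gl}_4,\mathfrak{gl}_2\times\mathfrak{gl}_2)$ and observed an $S_2\times S_2$ symmetry of its image after a finite extension [SW, Section 6]. For general pairs, the comparison theorem of [DNTY] gives the spectrum of the braiding, which reflects the quadratic Casimir element of $\mathfrak k$.

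Each simple $K$-module of highest weight $\mu$ deforms to a simple $B$-module $L(\mu)$. Let $T$ be a maximal torus of $K$ and $\rho_K$ the half sum of its positive roots. In Section 1 we single out an element $x$ in the extension of $G$ by a diagram automorphism; it will turn out that $\mathrm{Ad}\,x=\theta$. The finite group $\mathcal W=N_G(xT)/T$ acts on the coset $xT$. Let $\mathbb F$ denote the ground field.

**Theorem A:** *(Theorem 3.5) There is a unique algebra isomorphism $\gamma:Z(B)\to\mathbb F[xT]^{\mathcal W}$ such that each $z\in Z(B)$ acts on each $L(\mu)$ by the scalar*
$$\gamma(z)\big(x\,q^{-2(\mu+\rho_K)}\big).$$

The symmetry group is not the Weyl group of $\mathfrak k$. When $\theta$ is inner, $\mathcal W$ is the Weyl group of $\mathfrak g$, so it is $S_4$ for the pair studied in [SW]. The formula extends to deformations of all highest weight $\mathfrak k$-modules (Corollary 3.6). It also gives a product formula for quantum dimensions (Corollary 3.7) and a linkage principle for arbitrary $B$-modules (Corollary 3.8). We do not classify the finite-dimensional $B$-modules which have no classical limit.

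Our second result concerns the centralizer $U^B$ of $B$. Letzter [L2], [L3] determined the commutative quotient of $U^B$ which acts on spherical vectors. We determine the center of $U^B$ itself. The classical statement is a theorem of Knop [Kn].

**Theorem B:** *(Theorem 4.4) Multiplication is an isomorphism from $Z(U)\otimes Z(B)$ onto the center of $U^B$.*

Both proofs adapt the method of [L3]. There, invariants are built inside the locally finite part of $U$ and evaluated against an invariant functional. This converts an unknown eigenvalue into a value of a known function [L3, Lemma 3.5]. Top degree terms and a dimension count then show that all invariants have been found [L3, Theorem 3.8]. In our setting the evaluation produces a difference equation for central characters, and a positivity argument shows that this equation has only the expected solution. The count of top terms gives Theorem B.

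Section 1 fixes notation and recalls the results we use. Section 2 proves the evaluation formula and the difference equation. Theorem A and its consequences are in Section 3, and Theorem B is in Section 4.

## 1. Background and Notation

Put $\mathbb A=\mathbb C[[h]]$, $\mathbb F=\mathbb C((h))$ and $q=e^{-h/2}$. Our algebras are defined over a finite extension of $\mathbb C(q)$, and centers commute with extension of scalars, so this choice loses nothing. Let $\mathfrak o$ be the valuation ring of the algebraic closure $\overline{\mathbb F}$, with maximal ideal $\mathfrak m$.

Fix a maximal torus of $G$ and a maximal unipotent subgroup $N$ normalized by it. The symbols $\alpha_i,\omega_i$ $(i\in I)$, $P$, $P^+$, $\rho$, $W$, $w_0$ have their usual meaning, and $r=|I|$. Normalize the invariant form so that short roots have square length $2$, and let $\Omega\in\mathfrak g\otimes\mathfrak g$ be its dual tensor.

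The algebra $U$ has generators $E_i,F_i,K_\lambda$ $(\lambda\in P)$, with the conventions of [J]. Let $U_{\mathbb A}$ be the $\mathbb A$-subalgebra generated by these elements and the $(K_\lambda-1)/h$. Then $U_{\mathbb A}/hU_{\mathbb A}=U(\mathfrak g)$. A bar denotes reduction modulo $h$. For a subspace $S\subset U$, we write $\bar S$ for the reduction of $S_{\mathbb A}=S\cap U_{\mathbb A}$. If $S$ is finite-dimensional, then $\dim\bar S=\dim S$.

All $U$-modules are finite-dimensional of type 1 and carry their usual lattices. Together they form a faithful family. The simple ones are denoted $V_\lambda$. The quantum trace $\mathrm{tr}_q(a)=\mathrm{tr}(aK_{-2\rho})$ is invariant under the left adjoint action on $\mathrm{End}\,V$. The braiding of [J] is $c=\mathrm{flip}\circ R$, where
$$R=1+hR^{(1)}+O(h^2),\qquad R^{(1)}\in\mathfrak g\otimes\mathfrak g,\qquad R^{(1)}+R^{(1)}_{21}=\Omega .$$
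The ribbon element $\vartheta$ acts on $V_\lambda$ by $e^{h(\lambda,\lambda+2\rho)/2}$.

For $a\in\mathrm{End}\,V$ set
$$\kappa(a)=R_{21}(1\otimes a)R\in U\otimes\mathrm{End}\,V,\qquad \ell(a)=(\mathrm{id}\otimes\mathrm{tr}_q)\kappa(a).$$
The hexagon identities give
$$\Delta(\ell(a))=(\mathrm{id}\otimes\ell)\kappa(a).\tag{1.1}$$
We use three standard facts ([D2], [JL], [Ma]).

- The map $\ell$ is an equivariant isomorphism from $\bigoplus_\lambda\mathrm{End}\,V_\lambda$ onto the locally finite part $F(U)$ for the left adjoint action.
- The element $\ell(1_Y)$ is central and acts on $V_\lambda$ by $\mathrm{ch}_Y(e^{h(\lambda+\rho)})$. The elements $z_i=\ell(1_{V_{\omega_i}})$ freely generate $Z(U)$.
- We have $\ell(a)\ell(b)=\ell(a*b)$, where $a*b$ is obtained from $a\otimes b$ by inserting $R$-matrices. If $a$ and $b$ preserve lattices, so does $a*b$, and it reduces to $\bar a\otimes\bar b$.

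Let $(X,\tau)$ be the Satake diagram of $\theta$, so $X\ne I$, and put $\Theta=-w_X\tau$. The algebra $B$ is generated by the $E_j,F_j$ with $j\in X$, the $K_\lambda$ with $\Theta\lambda=\lambda$, and
$$B_i=F_i\pm q^{(\alpha_i,\Theta\alpha_i-2\rho_X)/2}\,T_{w_X}(E_{\tau(i)})K_{-\alpha_i}\qquad(i\notin X).$$
The signs and the Lusztig automorphism $T_{w_X}$ are as in [BK]. Other parameters are discussed at the end of Section 4. We recall the following from [L1, Section 7] and [L3, (3.3)]; see [K1] for the present conventions.

**Theorem 1.1.** *The algebra $B$ is a right coideal, and $\bar B=U(\mathfrak k)$. For every $U$-module $V$, we have $\dim V^B=\dim\bar V^{\mathfrak k}$. The centralizer $U^B$ equals the space of $B$-invariants in $F(U)$.*

Put $\mathfrak p=\mathfrak k^\perp$ and let $\mathfrak z$ be the center of $\mathfrak k$. Either $\mathfrak z=0$ and $\mathfrak p$ is a simple $\mathfrak k$-module, or the pair is Hermitian. In the Hermitian case $\dim\mathfrak z=1$, $\mathrm{rank}\,\mathfrak k=r$, and $\mathfrak p=\mathfrak p^+\oplus\mathfrak p^-$ is a sum of two dual nonisomorphic simple modules.

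Identify $\mathfrak t=\mathrm{Lie}\,T$ with its dual using the form of $\mathfrak g$. Let $\Lambda$ be the character lattice of $T$, $\Lambda^+$ its dominant part, and $W_K$ the Weyl group of $K$.

Apply Theorem 1.1 to $\mathrm{Hom}(V,Y)$. It shows that every $\mathfrak k$-map $\bar V\to\bar Y$ lifts to a $B$-map of lattices. Since $\mathbb A$ is complete, idempotents lift as well. Hence each simple $K$-module has a lift $L(\mu)$, $\mu\in\Lambda^+$, which is a summand of a $U$-module and is unique up to isomorphism among such summands. It satisfies $\mathrm{End}_BL(\mu)=\mathbb F$. The lattice of $L(\mu)\otimes Y$ is a direct sum of lattices of modules $L(\mu')$, with the classical multiplicities.

Let $\sigma$ be the diagram automorphism $-w_0\tau$, and consider the coset $G\sigma$ in $G\rtimes\langle\sigma\rangle$. If $\sigma\lambda=\lambda$, let $\sigma$ act on $V_\lambda$ fixing a highest weight vector $v_\lambda$, and let $\chi_\lambda$ be the resulting trace function on $G\sigma$. The $\chi_\lambda$ form a basis of
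$$\mathcal R=\mathbb C[G\sigma]^G .$$
This is a polynomial ring in $\chi_{\lambda_1},\dots,\chi_{\lambda_s}$, where the $\lambda_j$ are the sums over the $\sigma$-orbits of fundamental weights.

The next result describes the universal K-matrix, which originates in [BW]. The last inclusion is due to Kolb [K2, Sections 3 and 4]. The rest is [BK, Corollary 7.7 and Theorem 9.5], rescaled by the ribbon element.

**Theorem 1.2.** *We have $\sigma(B)=B$. There is a natural invertible operator $\mathcal K=\mathfrak X\,\Xi\,T_{w_X}^{-1}T_{w_0}^{-1}$ on $U$-modules such that $\mathcal Kb=\sigma(b)\mathcal K$ for $b\in B$. Here $\mathfrak X-1$ raises weights and $\Xi$ acts on weight spaces by units of $\mathbb A$. On modules with a compatible action of $\sigma$, the operator $k=\vartheta^{-1}\sigma\mathcal K$ satisfies*
$$k_{V\otimes Y}=(k_V\otimes1)\,c_{Y,V}\,(k_Y\otimes1)\,c_{Y,V}^{-1},\qquad \kappa(k_V)\in B\otimes\mathrm{End}\,V .\tag{1.2}$$

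Set $w=w_Xw_0$. The second assertion below is also due to Kolb [K2]. We include its proof to fix the normalization.

**Lemma 1.3.** *(i) The operator $k$ preserves lattices and reduces to the action of an element $x\in N\dot w\sigma$, where $\dot w$ represents $w$. The element $x$ is semisimple with centralizer $K$. If $\mathfrak z=0$, then $\mathrm{Ad}\,x=\theta$.*

*(ii) The rule $\chi_\lambda\mapsto\ell(k_{V_\lambda})$ defines an injective algebra homomorphism $f\mapsto d_f$ from $\mathcal R\otimes\mathbb F$ to $Z(B)$.*

**Proof:** By the Iwasawa decomposition, both the highest and the lowest weight vector generate $\bar V_\lambda$ over $\mathfrak k$. The semisimple subalgebra $\mathfrak g_X$ lies in $\mathfrak k$, so Nakayama's lemma shows that $v_\lambda$ and $T_{w_0}T_{w_X}v_\lambda$ each generate the lattice over $B_{\mathbb A}$. The operator $\mathcal K$ sends the second vector to a unit multiple of the first. Thus it maps the lattice onto itself.

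By (1.2), $\bar{\mathcal K}$ is compatible with tensor products, so it is an element of $G$. Its factorization places it in $N\dot w$. Put $x=\sigma\bar{\mathcal K}$. Then $\mathrm{Ad}\,x$ fixes $\mathfrak k$ pointwise, and it is nontrivial because $w\ne1$. By Schur's lemma it acts by $-1$ on $\mathfrak p$, or by scalars $a^{\pm1}\neq1$ on $\mathfrak p^\pm$. Hence $x$ is semisimple. Its centralizer is connected by Steinberg's theorem [St], so it is $K$.

For (ii), $\ell(k_V)$ lies in $B$ by (1.2), and it commutes with $B$ because $k_V$ does. The braid relations and (1.2) give
$$\kappa(k_{V\otimes Y})=(\kappa(k_V)\otimes1)(1\otimes c_{Y,V})(\kappa(k_Y)\otimes1)(1\otimes c_{Y,V}^{-1}).$$
By invariance of the quantum trace, the partial trace of $c_{Y,V}(a\otimes1)c_{Y,V}^{-1}$ over $Y$ is $\mathrm{tr}_q(a)1_V$. Therefore $\ell(k_{V\otimes Y})=\ell(k_V)\ell(k_Y)$. Like the trace on $G\sigma$, the element $\ell(k_V)$ changes sign with the action of $\sigma$, and it vanishes for $V=V_\lambda\oplus V_{\sigma\lambda}$ with $\sigma\lambda\ne\lambda$. So $d$ is multiplicative. It is injective because $\ell$ is. $\Box$

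By [KL] and [K2], $d$ is also surjective. Theorem 4.4, whose proof does not use Section 3, gives another proof of this.

## 2. An evaluation formula

In this section we attach to each $L(\mu)$ a point $\psi(\mu)$ of the Cartan subalgebra, and we determine how this point moves under tensor products.

For $f\in\mathcal R$ and $\xi\in\mathfrak t$, write $f^\flat(\xi)=f(xe^\xi)$. The $G$-orbit of $x$ is closed, its stabilizer is $K$, and $xK$ is transversal to it. By Luna's slice theorem [Lu], the map $xK/\!/K\to G\sigma/\!/G$ is étale at $x$. Hence $f\mapsto f^\flat$ induces an isomorphism
$$\widehat{\mathcal R}_x\;\cong\;\mathbb C[[\mathfrak t]]^{W_K},\tag{2.1}$$
where the left side is the completion at $x$. In particular $s=\dim T$.

For $f\in\mathcal R$ we have $d_f\equiv f(x)$ modulo $hU_{\mathbb A}$. So the central character of $L(\mu)$ extends to the completion and sends homogeneous invariants of positive degree into $h\mathbb A$. Such a homomorphism is evaluation at a point of $\mathfrak t\otimes\mathfrak m$, unique up to $W_K$.

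**Definition 2.1.** Let $\psi(\mu)\in\mathfrak t\otimes h^{-1}\mathfrak m$ be a point such that $d_f$ acts on $L(\mu)$ by $f^\flat(h\psi(\mu))$ for all $f$.

Our goal is to show that $\psi(\mu)=\mu+\rho_K$. The next lemma plays the role of [L3, Lemma 3.5]. The operator appearing in it is, up to normalization, the Markov operator studied in [I].

**Lemma 2.2.** *For $a\in\mathrm{End}\,V_\lambda$ and any $U$-module $Y$,*
$$(\mathrm{id}\otimes\mathrm{tr}_q^Y)\,\Delta(\ell(a))=\mathrm{ch}_Y(e^{h(\lambda+\rho)})\,\ell(a).$$

**Proof:** The functional $\mathrm{tr}_q^Y\circ\ell$ on $\mathrm{End}\,V_\lambda$ is invariant. It therefore factors through the projection onto the invariant line and is a multiple of $\mathrm{tr}_q$. Its value at the identity is the quantum trace of the double braiding, which is symmetric in the two modules:
$$\mathrm{tr}_q^Y\ell(1_{V_\lambda})=\mathrm{tr}_q^{V_\lambda}\ell(1_Y)=\mathrm{ch}_Y(e^{h(\lambda+\rho)})\,\mathrm{tr}_q(1_{V_\lambda}).$$
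This identifies the multiple. Now apply (1.1). $\Box$

Define an operator $D_Y$ on $\mathcal R\otimes\overline{\mathbb F}$ by $D_Y\chi_\lambda=\mathrm{ch}_Y(e^{h(\lambda+\rho)})\chi_\lambda$. We show that it is a difference operator.

The centralizer $\mathfrak h'$ of $\mathfrak t$ is a Cartan subalgebra of $\mathfrak g$. A generic dominant element of $\mathfrak t$ defines an $x$-stable positive system for $\mathfrak h'$, with half sum $\rho'\in\mathfrak t$ and negative nilpotent subalgebra $\mathfrak n'$. Put
$$A(\xi)=e^{(\rho',\xi)}\det\big(1-\mathrm{Ad}(xe^\xi)|_{\mathfrak n'}\big),\qquad \pi(\xi)=\prod_{\alpha}(\alpha,\xi),$$
where $\alpha$ runs over the positive roots of $\mathfrak k$. The fixed space of $x$ on $\mathfrak n'$ is $\mathfrak n'\cap\mathfrak k$. Hence
$$A/\pi\ \text{ is a unit of }\ \mathbb C[[\mathfrak t]].\tag{2.2}$$
Let $m_Y(\nu)$ be the multiplicity of the $T$-weight $\nu$ in $\bar Y$.

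**Lemma 2.3.** *For all $f\in\mathcal R\otimes\overline{\mathbb F}$, the following holds as an identity of regular functions on $T$:*
$$A(\xi)\,(D_Yf)^\flat(\xi)=\sum_\nu m_Y(\nu)\,A(\xi+h\nu)\,f^\flat(\xi+h\nu).$$

**Proof:** Take $f=\chi_\lambda$. Then $e^{-(\rho',\xi)}A(\xi)f^\flat(\xi)$ is the alternating trace of $xe^\xi$ on $\bigwedge\mathfrak n'\otimes\bar V_\lambda$, and hence on $H_*(\mathfrak n',\bar V_\lambda)$. By Kostant's theorem [Ks], each weight of this homology is $\beta-\rho'$ with $\beta$ conjugate to $\lambda+\rho$. Only weights fixed by $x$ contribute to the trace, and these lie in $\mathfrak t$. So $Af^\flat$ is a combination of exponentials $e^{(\beta,\xi)}$ with $\beta\in\mathfrak t$ conjugate to $\lambda+\rho$. For each such $\beta$,
$$\sum_\nu m_Y(\nu)e^{h(\beta,\nu)}=\mathrm{ch}_Y(e^{h\beta})=\mathrm{ch}_Y(e^{h(\lambda+\rho)}).\qquad\Box$$

Suppose $L(\mu')$ occurs in $L(\mu)\otimes Y$. The partial quantum trace of its isotypic projection is a $B$-endomorphism of $L(\mu)$, hence a scalar $p_Y(\mu,\mu')\in\mathbb A$. Its reduction is the rank of the projection divided by $\dim L(\mu)$. In particular,
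$$\overline{p_Y(\mu,\mu')}>0.\tag{2.3}$$

**Theorem 2.4.** *(i) If $L(\mu')$ occurs in $L(\mu)\otimes Y$, then $\psi(\mu')\in W_K(\psi(\mu)+\nu)$ for some $T$-weight $\nu$ of $\bar Y$.*

*(ii) If $A(h\psi(\mu))\ne0$, then, as formal sums of $W_K$-orbits,*
$$\sum_{\mu'}p_Y(\mu,\mu')\,[\psi(\mu')]=\sum_\nu m_Y(\nu)\,\frac{A(h\psi(\mu)+h\nu)}{A(h\psi(\mu))}\,[\psi(\mu)+\nu].\tag{2.4}$$

**Proof:** Apply Lemma 2.2 to $a=k_{V_\lambda}$ and let both sides act on $L(\mu)$. By linearity, for all $f$,
$$\sum_{\mu'}p_Y(\mu,\mu')\,f^\flat(h\psi(\mu'))=(D_Yf)^\flat(h\psi(\mu)).\tag{2.5}$$
By (2.1), distinct $W_K$-orbits in $\mathfrak t\otimes\mathfrak m$ give distinct characters of $\mathcal R\otimes\overline{\mathbb F}$. Thus the values of $f^\flat$ on finitely many orbits can be prescribed freely. Together with Lemma 2.3, this proves (ii).

Suppose (i) fails for $\mu'$. Choose $f$ so that $f^\flat$ equals $1$ at $h\psi(\mu')$, vanishes on the other orbits on the left of (2.5), and vanishes at every $h\psi(\mu)+h\nu$. By Lemma 2.3, $A\cdot(D_Yf^n)^\flat$ vanishes to order at least $n$ at $h\psi(\mu)$. Since $A$ is not the zero function, $(D_Yf^n)^\flat$ vanishes there for large $n$. Then (2.5) for $f^n$ says that a nonempty sum of the numbers $p_Y(\mu,\cdot)$ is zero. This contradicts (2.3). $\Box$

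## 3. Eigenvalues of central elements

We first compute the top degree terms of central elements after specialization, which determine $\psi$ modulo $\mathfrak m$. We then use (2.3) and (2.4) to remove the error.

Following Drinfeld [D1], let $\delta_j=(\mathrm{id}-\epsilon)^{\otimes j}\circ\Delta^{(j)}$, where $\Delta^{(j)}$ is the iterated coproduct with $j$ factors. An element $u\in U(\mathfrak g)$ has order at most $m$ exactly when $\delta_{m+1}(u)=0$. In that case the pairing of $\delta_m(u)$ with $y^{\otimes m}$, for $y\in\mathfrak g$, is $m!$ times the value at $y$ of the order $m$ symbol of $u$. We identify $W_K$-invariant polynomials on $\mathfrak t$ with $K$-invariant polynomials on $\mathfrak k$.

**Lemma 3.1.** *Let $f\in\mathcal R$, and suppose that the lowest term $p$ of $f^\flat$ has degree $m\geq 1$.*

*(i) If $m\ge2$, then $d_f-\epsilon(d_f)\in h^2U_{\mathbb A}$.*

*(ii) If $d_f\in h^mU_{\mathbb A}$, then $h^{-m}d_f$ reduces to a central element of $U(\mathfrak k)$ of order $m$ with symbol $p$.*

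**Proof:** Put $\partial a=\kappa(a)-1\otimes a$. Iterating (1.1) gives $\delta_j(\ell(a))=(\mathrm{id}\otimes\mathrm{tr}_q)(\partial^ja)$. If $a$ preserves the lattice, then $\partial a$ is divisible by $h$, and $h^{-1}\partial a$ reduces to an element of $\mathfrak g\otimes\mathrm{End}\,\bar V$. Its contraction with $y\in\mathfrak g$ is $y'\bar a+\bar ay''$. Here $y'$ and $y''$ are the contractions of $R^{(1)}_{21}$ and $R^{(1)}$, so $y'+y''=y$.

It follows that $\delta_j(d_f)$ is divisible by $h^j$. The reduction of $h^{-j}\delta_j(d_f)$ lies in $\mathfrak g^{\otimes j}$, and its pairing with $y^{\otimes j}$ is
$$\frac{d^j}{dt^j}\Big|_{t=0}f(e^{ty'}xe^{ty''}).$$
The map $(u,v)\mapsto e^uxe^ve^{-u}$, with $u\in\mathfrak p$ and $v\in\mathfrak k$, is a chart of $G\sigma$ at $x$. In this chart $f$ equals $p(v)$ plus higher terms. The $v$-coordinate of the curve above is $ty_{\mathfrak k}+O(t^2)$, where $y_{\mathfrak k}$ is the $\mathfrak k$-component of $y$. Hence
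$$f(e^{ty'}xe^{ty''})=t^mp(y_{\mathfrak k})+O(t^{m+1}).$$
The case $j=1$ gives (i). The cases $j=m+1$ and $j=m$, with $\bar B=U(\mathfrak k)$, give (ii). $\Box$

**Lemma 3.2.** *There is $\zeta\in\mathfrak z$ such that, for every $\mu$, a $W_K$-conjugate of $\psi(\mu)$ is congruent to $\mu+\rho_K+\zeta$ modulo $\mathfrak m$.*

**Proof:** The module $L(0)$ is trivial. By Theorem 2.4(i), we may take $\psi(\mu)=\psi(0)+\nu(\mu)$ with $\nu(\mu)\in\Lambda$.

The $\nu(\mu)$ span $\mathfrak t$. Otherwise the points $xe^{h\psi(\mu)}$ lie in a coset of a proper subtorus. Since $\dim\mathcal R=\dim T$, some nonzero $f\in\mathcal R\otimes\overline{\mathbb F}$ vanishes at all of them. Then $d_f$ kills every $U$-module, contrary to Lemma 1.3(ii).

The valuations of the $h\psi(\mu)$ have a positive lower bound. Let $p$ be a homogeneous invariant of degree $m\ge1$. By (2.1), there is $f\in\mathcal R$ such that $f^\flat-p$ vanishes to as high an order as we please. We choose $f$ so that, for all $\mu$, the scalar by which $d_f$ acts on $L(\mu)$ lies in
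$$h^m\big(p(\psi(\mu))+\mathfrak m\big).\tag{3.1}$$
Take $p(\xi)=(\xi,\xi)$. Lemma 3.1(i) shows that $p(\psi(\mu))-p(\psi(0))\in\mathfrak o$, so $(\psi(0),\nu(\mu))\in\mathfrak o$. As the $\nu(\mu)$ span, all $\psi(\mu)$ lie in $\mathfrak t\otimes\mathfrak o$. Let $\bar\psi(\mu)\in\mathfrak t$ be their reductions.

Now let $p$ be arbitrary. By (3.1), $d_f$ acts on every lattice by an operator divisible by $h^m$. Since $U(\mathfrak g)$ acts faithfully on its finite-dimensional modules, $d_f\in h^mU_{\mathbb A}$. Lemma 3.1(ii) and the classical Harish-Chandra theorem give a $W_K$-invariant polynomial $\tilde p$, with top degree term $p$, such that
$$p(\bar\psi(\mu))=\tilde p(\mu+\rho_K)\qquad(\mu\in\Lambda^+).\tag{3.2}$$

Fix a closed ball $C$ in the interior of the dominant chamber, and let $\mu\in\Lambda\cap tC$ with $t$ large. For each basic invariant, (3.2) gives $p(\bar\psi(\mu)/t)=p(\mu/t)+O(1/t)$. The map $\mathfrak t\to\mathfrak t/W_K$ is a local analytic isomorphism near $C$. Hence some conjugate of $\bar\psi(\mu)$ differs from $\mu$ by a bounded amount.

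This difference lies in the discrete set $W_K\bar\psi(0)+\Lambda$, so it takes finitely many values. One value, say $\rho_K+\zeta$, occurs for a Zariski dense set of $\mu$. Thus $\tilde p(\xi)=p(\xi+\zeta)$ for all $p$. Taking $p(\xi)=(\xi,\xi)$, the invariance of $\tilde p$ shows that $\zeta\in\mathfrak z$. The lemma now follows from (3.2). $\Box$

**Lemma 3.3.** *There is $\eta\in\mathfrak z\otimes\mathfrak o$ such that $\psi(\mu)$ is conjugate to $\mu+\rho_K+\eta$ for all $\mu$.*

**Proof:** Since $\mu+\rho_K$ is regular, there is a unique representative $\psi(\mu)=\mu+\rho_K+\eta(\mu)$ with $\eta(\mu)\equiv\zeta$ modulo $\mathfrak m$. Suppose that
$$u(\psi(\mu)+\nu)=\psi(\mu')+\nu',\qquad u\in W_K,\quad\nu,\nu'\in\Lambda .$$
Reducing modulo $\mathfrak m$ and then subtracting gives
$$u(\mu+\rho_K+\nu)=\mu'+\rho_K+\nu',\qquad u\,\eta(\mu)=\eta(\mu').\tag{3.3}$$
By Theorem 2.4(i), all the $\eta(\mu)$ are therefore conjugate. It suffices to show that one of them is fixed by $W_K$.

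Choose a finite generating set $\Gamma$ of the monoid $\Lambda^+$. Choose $Y$ containing the quantized adjoint module and each $L(\beta)$ with $\beta\in\Gamma$. Let $\alpha$ be a simple root of $\mathfrak k$. Take $\mu_\alpha\in\Lambda^+$ orthogonal to $\alpha$ and very far from the other walls. Then, for $\mu\in\mu_\alpha+\Lambda^+$ and weights $\nu,\nu'$ of $\bar Y$,
$$u(\mu+\rho_K+\nu)=\mu+\rho_K+\nu'\quad\text{implies}\quad u\in\{1,s_\alpha\}.\tag{3.4}$$

Suppose $s_\alpha\eta(\mu_\alpha)\ne\eta(\mu_\alpha)$. By (2.2), identity (2.4) applies to $\mu_\alpha$. By (3.3) and (3.4), the orbit $[\psi(\mu_\alpha)-\alpha]$ arises on its right side only from $\nu=-\alpha$. Now $\mu_\alpha+\rho_K-\alpha=s_\alpha(\mu_\alpha+\rho_K)$. So, by (2.2), the coefficient of this orbit reduces to
$$m_Y(-\alpha)\,\frac{\pi(s_\alpha(\mu_\alpha+\rho_K))}{\pi(\mu_\alpha+\rho_K)}=-m_Y(-\alpha)<0 .$$
This contradicts (2.3). Hence $s_\alpha$ fixes $\eta(\mu_\alpha)$.

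For $\beta\in\Gamma$, the module $L(\mu+\beta)$ occurs in $L(\mu)\otimes Y$. If $\mu\in\mu_\alpha+\Lambda^+$, then Theorem 2.4(i), (3.3) and (3.4) give $\eta(\mu+\beta)\in\{\eta(\mu),s_\alpha\eta(\mu)\}$. By induction, $\eta(\mu)=\eta(\mu_\alpha)$ on $\mu_\alpha+\Lambda^+$. Thus $\eta(\sum_\alpha\mu_\alpha)$ is fixed by every simple reflection. $\Box$

**Lemma 3.4.** *We have $\eta=0$ and $\mathrm{Ad}\,x=\theta$.*

**Proof:** Only the Hermitian case requires an argument. Here $s=r$, so $\sigma=1$ and $x\in T$.

We first find a Hopf automorphism $\phi$ of $U$ which preserves $B$ and whose reduction is $-1$ on $\mathfrak z$. The algebra $\mathfrak k$ is generated by $\mathfrak g_X$, the elements $\alpha_i^\vee-\alpha_{\tau(i)}^\vee$, and the $\bar B_i$. It has a nonzero character, unique up to scalar, and this character kills $\mathfrak g_X$. If the character is nonzero on some $\bar B_i$, let $\phi$ change the signs of $E_j,F_j$ for $j\in\{i,\tau(i)\}$. Otherwise let $\phi$ be $\tau$, followed by the sign changes of generators needed to restore the signs in the $B_i$. This is possible because $B_i$ and $B_{\tau(i)}$ contain the same power of $q$. In both cases $\phi(B)=B$ and $\bar\phi$ negates the character.

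Compose $\bar\phi$ with conjugation by an element of $K$ to get an automorphism $\phi'$ preserving $T$ and $\rho_K$. Put $x'=xe^{h\eta}$. By Lemma 3.3 and the surjectivity of $d$, the eigenvalues of $Z(B)$ are given by the algebra of functions $t\mapsto f(x't)$, evaluated at the Zariski dense set of points $e^{h(\mu+\rho_K)}$. Twisting by $\phi$ permutes the $L(\mu)$ according to $\phi'$. So this algebra is stable under $\phi'$.

It is the invariant ring of the finite group of maps $t\mapsto x'^{-1}u(x't)$, with $u\in N_G(T)/T$. By Galois theory, $\phi'$ normalizes that group. Comparing maps with the same linear part shows that $\phi'(x')x'^{-1}$ is fixed by $N_G(T)/T$. As $G$ is simply connected, this element is central.

Let $\mathrm{Ad}\,x'$ act on $\mathfrak p^\pm$ by $a^{\pm1}$. Since $\phi'$ interchanges $\mathfrak p^+$ and $\mathfrak p^-$, we get $a^2=1$. Hence $a$ is constant, so $\eta=0$. By Lemma 1.3, $a=-1$. $\Box$

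Restriction of functions is an isomorphism $\mathcal R\to\mathbb C[xT]^{\mathcal W}$. This is the Chevalley theorem for disconnected groups [Mo]. We regard it as an identification.

**Theorem 3.5.** *For $f\in\mathcal R\otimes\mathbb F$ and $\mu\in\Lambda^+$, the element $d_f$ acts on $L(\mu)$ by $f(xq^{-2(\mu+\rho_K)})$. Thus $\gamma=d^{-1}$ is the unique isomorphism described in Theorem A. Moreover, the $L(\mu)$ have distinct central characters.*

**Proof:** By Lemmas 3.3 and 3.4, $\psi(\mu)=\mu+\rho_K$, and $e^h=q^{-2}$. Uniqueness holds because the points $xq^{-2(\mu+\rho_K)}$ are Zariski dense in $xT$. The last assertion follows from (2.1). $\Box$

For example, the adjoint module gives a central element whose eigenvalue is $\mathrm{ch}_{\mathfrak k}-\mathrm{ch}_{\mathfrak p}$ evaluated at $q^{2(\mu+\rho_K)}$. For $(\mathfrak{sl}_3,\mathfrak{so}_3)$ and the module of spin $l$, this is $-(q^{2l+1}+q^{-2l-1})$, the familiar Casimir eigenvalue.

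The first corollary extends the formula to spin modules and Verma modules. Let $\hat B$ be the $h$-adic completion of $B_{\mathbb A}$.

**Corollary 3.6.** *There is an isomorphism $\iota:\hat B\to U(\mathfrak k)[[h]]$, equal to the identity modulo $h$, with the following property. For $f\in\mathcal R$ and any highest weight $\mathfrak k$-module $M$ of highest weight $\mu\in\mathfrak t$, the element $\iota(d_f)$ acts on $M[[h]]$ by $f(xq^{-2(\mu+\rho_K)})$.*

**Proof:** Since $\dim\mathfrak z\le1$, we have $H^2(\mathfrak k,U(\mathfrak k))=0$. So there is an isomorphism $\iota$ equal to the identity modulo $h$.

Suppose $\mathfrak z=\mathbb Cy$ with $y\neq0$. Extend $d$ continuously to the completion (2.1), and apply $h^{-1}d$ to the linear function $(y,\cdot)$. This gives a central element $y_h\in\hat B$ acting on each $L(\mu)$ by $(y,\mu)$. It therefore reduces to $y$. After composing $\iota$ with an automorphism fixing $[\mathfrak k,\mathfrak k]$, we may assume $\iota(y_h)=y$.

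In all cases, Whitehead's lemma now identifies the lattice of $L(\mu)$ with $\overline{L(\mu)}[[h]]$. So the formula holds for $\mu\in\Lambda^+$. On both sides, each coefficient of a power of $h$ is polynomial in $\mu$. Hence it holds for all $\mu$. $\Box$

The next formula should be compared with the Markov trace weights computed by Wenzl for orthogonal and symplectic subgroups of $SL_n$ [W].

**Corollary 3.7.** *The quantum trace of the projection of a $U$-module $Y$ onto its $L(\mu)$-isotypic component equals the multiplicity of $L(\mu)$ times*
$$\prod_{\alpha}\frac{q^{(\mu+\rho_K,\alpha)}-q^{-(\mu+\rho_K,\alpha)}}{q^{(\rho_K,\alpha)}-q^{-(\rho_K,\alpha)}}\ \prod_{\beta}\frac{q^{(\mu+\rho_K,\beta)}+q^{-(\mu+\rho_K,\beta)}}{q^{(\rho_K,\beta)}+q^{-(\rho_K,\beta)}} .$$
*Here $\alpha$ runs over the positive roots of $\mathfrak k$, and $\beta$ over the positive $T$-weights of $\mathfrak p$.*

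**Proof:** Since $\mathrm{Ad}\,x=\theta$, the displayed product is $A(h\mu+h\rho_K)/A(h\rho_K)$, and $A$ is skew under $W_K$. Write (2.4) for the trivial module and take the coefficient of $[\mu+\rho_K]$. It is this ratio times
$$\sum_{u\in W_K}\mathrm{sgn}(u)\,m_Y\big(u(\mu+\rho_K)-\rho_K\big).$$
By Weyl's character formula, the sum is the multiplicity. $\Box$

The last corollary is an analog of Kostant's theorem on tensor products. It applies also to modules with no classical limit.

**Corollary 3.8.** *Let $M$ be any $B$-module over $\overline{\mathbb F}$ on which each $z\in Z(B)$ acts by $\gamma(z)(t)$, for a point $t$ of $xT$. Then $M\otimes Y$ is annihilated by*
$$\prod_\nu\big(z-\gamma(z)(tq^{-2\nu})\big)^{m_Y(\nu)} .$$

**Proof:** As functions of $t$, the coefficients of this polynomial in $z$ are $\mathcal W$-invariant. So they equal $\gamma(c_j)$ for certain $c_j\in Z(B)$. By Theorem 3.5, the element $\sum_j(c_j\otimes1)\Delta(z)^j$ of $B\otimes\mathrm{End}\,Y$ kills every $L(\mu)\otimes Y$. It therefore kills $V\otimes Y$ for every $U$-module $V$, and so it is zero. $\Box$

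## 4. The center of the invariant ring

Write $\mathcal Z$ for the center of $U^B$. It contains $Z(U)$ and $Z(B)$. We bound its transcendence degree by specializing to $U(\mathfrak g)$. We then specialize to $\mathbb C[G]$ and count top degree terms, as in [L3, Theorem 3.8].

**Lemma 4.1.** *If $S$ is a commutative subalgebra of $U$, then $\mathrm{trdeg}_{\mathbb F}S\le\mathrm{trdeg}_{\mathbb C}\bar S$.*

**Proof:** Put $e=\mathrm{trdeg}\,\bar S$. Algebraically independent symbols lift to algebraically independent elements, so the symbol algebra of $\bar S$ has transcendence degree at most $e$. A transcendence basis of it remains independent on a suitable affine subspace of $\mathfrak g^*$ of dimension at most $e$. Restriction to this subspace is injective on the symbol algebra, because each nonzero element divides a nonzero polynomial in that basis. Hence the elements of $\bar S$ of order at most $n$ form a space of dimension $O(n^e)$.

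Let $U_n$ be spanned by the products $EK_\lambda F$, where $E$ and $F$ are words of length at most $n$ in the $E_i$ and $F_i$ respectively, and $|(\lambda,\alpha_i^\vee)|\le n$ for all $i$. The span of the $K_{\omega_i}^j$ with $|j|\le n$ has the basis $K_{\omega_i}^{-n}((K_{\omega_i}-1)/h)^j$, $0\le j\le2n$. So, by the triangular decomposition, the elements of $\bar U_n$ have order $O(n)$. Therefore $\dim(S\cap U_n)=O(n^e)$.

Monomials of degree $n$ in a fixed finite subset of $S$ lie in $U_{Cn}$ for some constant $C$. Thus an algebraically independent subset has at most $e$ elements. $\Box$

**Lemma 4.2.** *We have $\mathrm{trdeg}\,\mathcal Z\le r+s$ and $\mathrm{trdeg}\,Z(B)\le s$.*

**Proof:** The algebra $F(U)$ contains $K_{-2\omega_i}$, $E_iK_{-2\omega_i}$ and $F_iK_{\alpha_i-2\omega_i}$. Hence it maps onto $\mathrm{End}\,V_\lambda$. This surjection has an equivariant section, so $U^B$ maps onto $\mathrm{End}_BV_\lambda$.

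Let $z\in\mathcal Z_{\mathbb A}$. Then $z$ commutes with $\mathrm{End}_BV_\lambda$, so $\bar z$ commutes with $\mathrm{End}_{\mathfrak k}\bar V_\lambda$ for every $\lambda$. It follows that $\bar z$ is central in $U(\mathfrak g)^{\mathfrak k}$. By Knop's theorem [Kn, Theorem 10.1], the center of $U(\mathfrak g)^{\mathfrak k}$ is generated by the centers of $U(\mathfrak g)$ and $U(\mathfrak k)$. Also, $\overline{Z(B)}$ lies in the center of $U(\mathfrak k)$. Now apply Lemma 4.1. $\Box$

The endomorphisms of the lattices of the $V_\lambda$ span, through $\ell$, an $\mathbb A$-form $\mathcal O$ of $F(U)$. By the product formula in Section 1, $\mathcal O/h\mathcal O$ is the algebra $\mathbb C[G]$. The class of $\ell(a)$ is the function $g\mapsto\mathrm{tr}(\bar ag)$.

Order $P^+$ totally, first by $(\lambda,\rho)$ and then lexicographically. This order is additive, it refines the dominance order, and each weight has finitely many predecessors. Given a nonzero function $\varphi(g)=\sum_\lambda\mathrm{tr}_{\bar V_\lambda}(a_\lambda g)$, take the largest $\lambda$ with $a_\lambda\ne0$ and set
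$$\mathrm{top}(\varphi)(g_1,g_2)=\langle v_\lambda^*,\,g_1a_\lambda g_2v_\lambda\rangle\in\mathbb C[G\times G].$$
Here $v_\lambda^*$ is the weight vector dual to $v_\lambda$. We say that this top term has weight $\lambda$. It determines $a_\lambda$, and top terms of different weights are linearly independent. Projecting a tensor product onto its Cartan component shows that $\mathrm{top}$ is multiplicative. This construction is Popov's horospherical contraction [P].

Put $\Delta_\lambda(g)=\langle v_\lambda^*,gv_\lambda\rangle$ and $\Delta_i=\Delta_{\omega_i}$. Write $d_j$ for the image of $\chi_{\lambda_j}$ under $d$. The top terms of the classes of $z_i$ and $d_j$ are
$$u_i=\Delta_i(g_1g_2),\qquad y_j=\langle v_{\lambda_j}^*,\,g_1xg_2v_{\lambda_j}\rangle .$$
The next proof uses the chamber minors familiar from [FZ].

**Lemma 4.3.** *The $r+s$ functions $u_i,y_j$ are algebraically independent, and $\mathbb C[u,y]$ is algebraically closed in $\mathbb C[G\times G]$.*

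**Proof:** Write $x=n\dot w\sigma$ with $n\in N$. At the point $(gn^{-1},1)$ we have $u_i=\Delta_i(g)$ and $y_j=\Delta_{\lambda_j}(g\dot w)$. We claim that the map
$$G\to\mathbb C^r\times\mathbb C^r,\qquad g\mapsto\big((\Delta_i(g))_i,\ (\Delta_i(g\dot w))_i\big)$$
has a regular section over $(\mathbb C^\times)^r\times\mathbb C^r$.

Choose a reduced word $w=s_{i_1}\cdots s_{i_l}$. Every index $i$ occurs in it. Otherwise $w_0\omega_i=w_X\omega_i$, whereas $\omega_i-w_0\omega_i$ involves every simple root and $\omega_i-w_X\omega_i$ does not. Up to rescaling coordinates, we may take $\dot w=\dot w_l$, where $\dot w_m=\dot s_{i_1}\cdots\dot s_{i_m}$ with the standard representatives.

Start with a torus element $g$ having the prescribed nonzero values $\Delta_i(g)$. For $m=1,\dots,l$ in turn, put $i=i_m$ and replace $g$ by
$$g\,\dot w_{m-1}\exp(t\bar E_i)\,\dot w_{m-1}^{-1}.$$
For $m'<m$, this multiplies $g\dot w_{m'}$ on the right by an element of $N$, so it changes none of the values $\Delta_{i'}(g\dot w_{m'})$. It changes $\Delta_i(g\dot w_m)$ by $\pm t\Delta_i(g\dot w_{m-1})$. Also $\Delta_{i'}(g\dot w_m)=\Delta_{i'}(g\dot w_{m-1})$ for $i'\ne i$.

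Choose $t$ so that $\Delta_i(g\dot w_m)$ takes the prescribed final value if $m$ is the last occurrence of $i$, and the value $1$ otherwise. At each step $\Delta_i(g\dot w_{m-1})$ is either $1$ or an initial value. So $t$ depends regularly on the data, and the claim follows.

Replacing $g$ by $g\dot w$ and $w$ by $w^{-1}$ gives a section over $\mathbb C^r\times(\mathbb C^\times)^r$. When $\lambda_j$ is a sum of two fundamental weights, $y_j$ is a product of two coordinates, and we prescribe one of them to be $1$. We obtain sections of $(u,y)$ over $(\mathbb C^\times)^r\times\mathbb C^s$ and over $\mathbb C^r\times(\mathbb C^\times)^s$. In particular, the functions are algebraically independent.

The first section defines a retraction $\varrho$ of the domain $\mathbb C[G\times G][u^{-1}]$ onto $\mathbb C[u^{\pm1},y]$. Let $\varphi\in\mathbb C[G\times G]$ be algebraic over $\mathbb C[u,y]$. If $\varphi-\varrho(\varphi)$ were nonzero, it would satisfy an equation over $\mathbb C[u^{\pm1},y]$ with nonzero constant term. Applying $\varrho$ would give a contradiction. Hence $\varphi\in\mathbb C[u^{\pm1},y]$. The second section gives $\varphi\in\mathbb C[u,y^{\pm1}]$ in the same way. Thus $\varphi\in\mathbb C[u,y]$. $\Box$

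**Theorem 4.4.** *The center of $U^B$ is the polynomial ring $\mathbb F[z_1,\dots,z_r,d_1,\dots,d_s]$, and $Z(B)=\mathbb F[d_1,\dots,d_s]$. In particular $\mathcal Z\cong Z(U)\otimes Z(B)$.*

**Proof:** Let $\mathcal T$ be the span of the top terms of the image of $\mathcal Z\cap\mathcal O$ in $\mathbb C[G]$. It is a $P^+$-graded algebra containing $\mathbb C[u,y]$. Algebraically independent homogeneous elements of $\mathcal T$ lift to algebraically independent elements of $\mathcal Z$. By Lemma 4.2, $\mathcal T$ is algebraic over $\mathbb C[u,y]$. So $\mathcal T=\mathbb C[u,y]$ by Lemma 4.3.

Let $F_\lambda$ be the finite-dimensional space $\bigoplus_{\lambda'\le\lambda}\ell(\mathrm{End}\,V_{\lambda'})$. Reduction and passage to top terms preserve dimension. Hence $\dim(\mathcal Z\cap F_\lambda)$ is at most the number of monomials in the $u_i,y_j$ of weight at most $\lambda$. The corresponding monomials in the $z_i,d_j$ lie in $\mathcal Z\cap F_\lambda$. They are linearly independent because their top terms are. So they form a basis, which proves the first assertion.

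By Lemma 4.2, the subalgebra $Z(B)$ of this polynomial ring is algebraic over $\mathbb F[d_1,\dots,d_s]$. Hence the two coincide. $\Box$

**Corollary 4.5.** *For the pairs $(\mathfrak{sl}_{n+1},\mathfrak{gl}_n)$ and $(\mathfrak{so}_{n+1},\mathfrak{so}_n)$ with $\mathfrak g$ simple, we have $U^B\cong Z(U)\otimes Z(B)$.*

**Proof:** For these pairs each $V_\lambda$ is multiplicity free over $B$. So $U^B$ acts commutatively on every $V_\lambda$ and equals its own center. $\Box$

We close with a comment on parameters. If $\mathfrak z=0$, the other choices of parameters differ from ours by a Hopf automorphism of $U$, after extension of scalars [L1], [K1]. In the Hermitian case there is a further one-parameter family, obtained as $(\chi\otimes\mathrm{id})\Delta(B)$ for characters $\chi$ of $B$ [DNTY]. If $\chi(B_{\mathbb A})\subset\mathbb A$, then Lemma 1.3 holds for this algebra with $k_V$ replaced by $(\chi\otimes\mathrm{id})\kappa(k_V)$. Apart from Lemma 3.4, the proofs of Theorems A and B use nothing about $B$ beyond Theorem 1.1 and Lemma 1.3. So both theorems hold for each such twist satisfying Theorem 1.1, with $\rho_K$ replaced by $\rho_K+\eta$ for a central constant $\eta$.

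## 5. Appendix: Commonly used notation

| Section | Symbol | Meaning |
|---|---|---|
| 1 | $\mathbb A,\ \mathbb F,\ q$ | $\mathbb C[[h]]$, $\mathbb C((h))$, $e^{-h/2}$ |
| 1 | $\mathfrak o,\ \mathfrak m$ | valuation ring of $\overline{\mathbb F}$ and its maximal ideal |
| 1 | $\kappa,\ \ell$ | $a\mapsto R_{21}(1\otimes a)R$ and its partial quantum trace |
| 1 | $T,\ \Lambda,\ W_K$ | maximal torus of $K$, its characters, its Weyl group |
| 1 | $L(\mu)$ | simple $B$-module of highest weight $\mu$ |
| 1 | $k,\ x$ | rescaled K-matrix and its reduction |
| 1 | $\mathcal R,\ d_f$ | $\mathbb C[G\sigma]^G$; the central element attached to $f$ |
| 2 | $f^\flat,\ \psi(\mu)$ | $\xi\mapsto f(xe^\xi)$; see Definition 2.1 |
| 2 | $A,\ D_Y$ | twisted Weyl denominator; difference operator |
| 4 | $\mathcal Z,\ \mathrm{top}$ | center of $U^B$; top degree term |

## REFERENCES

[BK] M. Balagović and S. Kolb, Universal K-matrix for quantum symmetric pairs, *J. Reine Angew. Math.* **747** (2019), 299–353.

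[BW] H. Bao and W. Wang, A new approach to Kazhdan–Lusztig theory of type B via quantum symmetric pairs, *Astérisque* **402** (2018).

[DNTY] K. De Commer, S. Neshveyev, L. Tuset and M. Yamashita, Comparison of quantizations of symmetric spaces: cyclotomic Knizhnik–Zamolodchikov equations and Letzter–Kolb coideals, *Forum Math. Pi* **11** (2023), e14.

[D1] V. G. Drinfeld, Quantum groups, *Proc. ICM (Berkeley, 1986)*, 798–820.

[D2] V. G. Drinfeld, On almost cocommutative Hopf algebras, *Leningrad Math. J.* **1** (1990), 321–342.

[FZ] S. Fomin and A. Zelevinsky, Double Bruhat cells and total positivity, *J. Amer. Math. Soc.* **12** (1999), 335–380.

[GI] A. M. Gavrilik and N. Z. Iorgov, On Casimir elements of $q$-algebras $U'_q(\mathfrak{so}_n)$ and their eigenvalues in representations, *Proc. Inst. Math. NAS Ukraine* **30** (2000), 310–314.

[I] M. Izumi, Non-commutative Poisson boundaries and compact quantum group actions, *Adv. Math.* **169** (2002), 1–57.

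[J] J. C. Jantzen, *Lectures on Quantum Groups*, American Mathematical Society (1996).

[JL] A. Joseph and G. Letzter, Separation of variables for quantized enveloping algebras, *Amer. J. Math.* **116** (1994), 127–177.

[Kn] F. Knop, A Harish-Chandra homomorphism for reductive group actions, *Ann. of Math.* **140** (1994), 253–288.

[K1] S. Kolb, Quantum symmetric Kac–Moody pairs, *Adv. Math.* **267** (2014), 395–469.

[K2] S. Kolb, Braided module categories via quantum symmetric pairs, *Proc. London Math. Soc.* **121** (2020), 1–31.

[KL] S. Kolb and G. Letzter, The center of quantum symmetric pair coideal subalgebras, *Represent. Theory* **12** (2008), 294–326.

[Ks] B. Kostant, Lie algebra cohomology and the generalized Borel–Weil theorem, *Ann. of Math.* **74** (1961), 329–387.

[L1] G. Letzter, Coideal subalgebras and quantum symmetric pairs, in *New Directions in Hopf Algebras*, MSRI Publ. **43** (2002), 117–166.

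[L2] G. Letzter, Invariant differential operators for quantum symmetric spaces, I, arXiv:math/0406193.

[L3] G. Letzter, Invariant differential operators for quantum symmetric spaces, II, arXiv:math/0406194.

[Lu] D. Luna, Slices étales, *Mém. Soc. Math. France* **33** (1973), 81–105.

[Ma] S. Majid, *Foundations of Quantum Group Theory*, Cambridge University Press (1995).

[Mo] S. Mohrdieck, Conjugacy classes of non-connected semisimple algebraic groups, *Transform. Groups* **8** (2003), 377–395.

[P] V. L. Popov, Contraction of the actions of reductive algebraic groups, *Math. USSR-Sb.* **58** (1987), 311–335.

[St] R. Steinberg, Endomorphisms of linear algebraic groups, *Mem. Amer. Math. Soc.* **80** (1968).

[SW] C. Stroppel and L. Wang, Weight modules for quantum symmetric pair subalgebras, arXiv:2601.18709.

[W] H. Wenzl, Fusion symmetric spaces and subfactors, *Pacific J. Math.* **259** (2012), 483–510.
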